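\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{topsep=4pt,itemsep=2pt,parsep=0pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ee}{\mathbf e}
\newcommand{\firststep}[1]{{\normalfont\bfseries\boldmath #1}\enspace\ignorespaces}
\newcommand{\step}[1]{\par\smallskip\noindent\firststep{#1}}

\title{A short proof of the characterization of\\
perfect state transfer on unicyclic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Song proved that perfect state transfer in a connected unicyclic graph can
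occur only between opposite degree-two vertices of a four-cycle. He also
determined the transfer time and gave a necessary and sufficient condition
on the attached trees. We give a short, self-contained proof of this
characterization. The main tool is an inequality for the transfer time,
valid in every connected graph, which comes from the Frobenius norm of one
commutator. It treats bridges, trees attached at the transfer vertices, and
adjacent transfer vertices together. A summation by parts then shows that
the transfer vertices have the same neighbors. The classification for
trees, due to Coutinho, Juliano, and Spier, is not assumed and follows from
the same argument.
\end{abstract}

\section{Introduction}\label{sec:introduction}
The study of state transfer on graphs goes back to the work of Bose
\cite{bose} and of Christandl, Datta, Ekert, and Landahl \cite{christandl}
on spin networks. Let $G$ be a finite simple graph with adjacency matrix
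$A$, let $\ee_v$ be the characteristic vector of a vertex $v$, and put
\[
 U(t)=\exp(-itA).
\]
Two distinct vertices $a,b$ admit \textbf{perfect state transfer} (PST) at
time $\tau>0$ with phase $\gamma$ if
\[
 U(\tau)\ee_a=\gamma\ee_b .
\]
The least such time is denoted by $\tau_0$. A connected graph containing
exactly one cycle is called \textbf{unicyclic}. We use $N(v)$ for the set
of neighbors of $v$, and $P_n$, $C_n$ for the path and the cycle of order
$n$. Vertices $a\ne b$ with $N(a)=N(b)$ are \textbf{false twins}.

Answering a question of Godsil \cite{godsil}, Coutinho, Juliano, and Spier
\cite{trees} showed that no tree other than $P_2$ and $P_3$ admits PST.
Song \cite{song} then settled the unicyclic case. To state his result, take
disjoint trees $T_c,T_d$ with roots $c,d$, allowing one-vertex trees, and
form $G(T_c,T_d)$ by adding two new vertices $a,b$, each adjacent to both
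roots.

\begin{theorem}[{Song \cite[Theorem~1.1]{song}}]\label{thm:geometry}
Suppose that distinct vertices $a,b$ of a connected unicyclic graph $G$
admit PST. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item The vertices $a,b$ are false twins of degree two. Thus the cycle of
$G$ is an induced four-cycle $a,c,b,d,a$, and $G=G(T_c,T_d)$ for some
rooted trees $T_c,T_d$.
\item Unless $G\cong C_4$, no other pair of vertices of $G$ admits PST.
\item We have $\tau_0=\pi/2$ if $G\cong C_4$, and $\tau_0=\pi/\sqrt2$ if
$G\not\cong C_4$. Every transfer between $a,b$ has phase $-1$.
\end{enumerate}
\end{theorem}

For $i\in\{c,d\}$, let $P_i$ and $Q_i$ be the characteristic polynomials
of $T_i$ and $T_i-i$, that of the empty graph being $1$. Using the monic
greatest common divisor in $\Q[t]$, set
\begin{equation}\label{eq:M}
 F=tP_cP_d-2(Q_cP_d+P_cQ_d),\qquad M=\frac{F}{\gcd(F,P_cP_d)} .
\end{equation}

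\begin{theorem}[{Song \cite[Theorem~1.2]{song}}]\label{thm:criterion}
Distinct vertices $a,b$ of a connected unicyclic graph $G$ admit PST if
and only if $G=G(T_c,T_d)$, with $a,b$ the two added vertices, and one of
the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $M(t)=t^2-4$;
\item $M(t)=\prod_{q\in S}(t^2-2q^2)$, where $S$ is a finite set of
positive odd integers containing $1$ and at least one other element.
\end{enumerate}
Condition \textup{(i)} is equivalent to $G\cong C_4$, that is, to both
trees having one vertex.
\end{theorem}

We prove both theorems in full. The order and degree bounds that are
deduced from them in \cite{song} are not revisited.

The difficulty lies in Theorem~\ref{thm:geometry}. The proof in
\cite{song} extends the arrowhead-matrix comparison of \cite{trees},
determines its equality case, and counts common poles of two reciprocal
resolvents by the Lidskii--Mirsky--Wielandt inequality. Leaves at the
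transfer vertices require a further moment inequality, and adjacent
vertices require a second arrowhead comparison and the bridge theorem of
\cite{bridges}. We replace all of these steps by the inequality
\[
 \kappa^2+\min\{\kappa^2,m\}\leq k+4A_{ab},\qquad \kappa=\pi/\tau_0,
\]
which is strict when $m>0$ (Theorem~\ref{thm:bound}). Here $k$ counts the
edges from $\{a,b\}$ to components of $G-\{a,b\}$ that meet both $N(a)$
and $N(b)$, and $m$ counts the edges from $\{a,b\}$ to the other
components. The second simplification is Proposition~\ref{prop:twins},
where one summation by parts shows that $a,b$ have two common neighbors.
It replaces the reduction to an eight-cycle and the resolvent analysis in
\cite[Section~4.2]{song}. Beyond linear algebra, we assume only the
Perron--Frobenius theorem and elementary facts about algebraic integers
and resultants.

Several ingredients are taken from earlier work. The decomposition of the
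neighbor vectors of $a,b$ along the eigenspaces of $G-\{a,b\}$ is used in
\cite{trees} and \cite{song}. The parity lemma, the exclusion of odd
cycles, the passage from an adjacent pair to its outer neighbors, and the
deduction of Theorem~\ref{thm:criterion} follow \cite{song}. These
arguments are short, and we prove each of them here.

Section~\ref{sec:tools} contains the spectral and arithmetic facts, and
Section~\ref{sec:bound} proves the inequality. Theorems~\ref{thm:geometry}
and~\ref{thm:criterion} are proved in Sections~\ref{sec:geometry}
and~\ref{sec:criterion}, respectively.

\section{Spectral and arithmetic tools}\label{sec:tools}
\subsection{The phase condition}
Let $G$ be connected, with spectral decomposition
$A=\sum_\lambda\lambda E_\lambda$, largest eigenvalue $\rho$, and least
eigenvalue $\lambda_{\min}$. By the Perron--Frobenius theorem, $\rho$ is
simple, has a positive eigenvector, and exceeds the largest eigenvalue of
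every proper subgraph. Moreover $\lambda_{\min}\geq-\rho$, with equality
if and only if $G$ is bipartite; in that case an eigenvector for
$\lambda_{\min}$ has no zero entry. In particular, a unicyclic graph has
$\rho\geq2$, with equality only if it is a cycle.

The \textbf{support} of a vector $v$ is $\{\lambda:E_\lambda v\ne0\}$. For
distinct vertices $a,b$, let $\Phi^\pm$ be the support of
\[
 w_\pm=\frac{\ee_a\pm\ee_b}{\sqrt2},
\]
and put $\Phi=\Phi^+\cup\Phi^-$. The positive eigenvector shows that
$\rho\in\Phi^+$.

Since $U(\tau)$ is symmetric and unitary, $U(\tau)\ee_a=\gamma\ee_b$
implies $U(\tau)\ee_b=\gamma\ee_a$. Hence PST at time $\tau$ with phase
$\gamma$ is equivalent to $U(\tau)w_\pm=\pm\gamma w_\pm$, that is, to
\begin{equation}\label{eq:phase}
 e^{-i\tau\lambda}=\gamma\quad(\lambda\in\Phi^+),\qquad
 e^{-i\tau\mu}=-\gamma\quad(\mu\in\Phi^-).
\end{equation}
Thus $\tau$ is a transfer time exactly when $\tau(\lambda-\mu)/\pi$ is an
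odd integer for all $\lambda\in\Phi^+$ and $\mu\in\Phi^-$.

For a pair admitting PST we always write $\kappa=\pi/\tau_0$. An element
of $\Phi^+$ and an element of $\Phi^-$ differ by an odd multiple of
$\kappa$, so two elements of the same set differ by an even multiple.
Also $U(\tau_0)A\ee_a=\gamma A\ee_b$, and taking norms gives
$\deg(a)=\deg(b)$.

\subsection{Parity}
The following lemma is \cite[Lemma~2.1]{song}. It refines Godsil's
integrality theorem \cite{when} and the bound $\kappa^2\geq2$ of
\cite[Theorem~14]{decorated}. Reduction modulo two was used against PST
earlier by Kempton, Lippner, and Yau \cite{kly}.

\begin{lemma}\label{lem:parity}
If $a,b$ admit PST in a connected graph, then $\kappa^2$ and
$\rho+\min\Phi$ are even integers.
\end{lemma}
\begin{proof}
The polynomial $\psi_\pm(t)=\prod_{\lambda\in\Phi^\pm}(t-\lambda)$ gives
the first linear dependence among the integer vectors
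$A^j(\ee_a\pm\ee_b)$, $j\geq0$. Its coefficients are therefore rational.
Its roots are algebraic integers, so $\psi_\pm\in\Z[t]$. Below, sums and
products run over $(\lambda,\mu)\in\Phi^+\times\Phi^-$.

The odd integers $n_{\lambda\mu}=(\lambda-\mu)/\kappa$ have no common
divisor $g>1$, since $\tau_0/g$ would then be a transfer time. Hence
$\kappa$ is an integer combination of the numbers $\lambda-\mu$, and so is
an algebraic integer. The sum
$\sum(\lambda-\mu)^2=\kappa^2\sum n_{\lambda\mu}^2$ is symmetric in the
roots of each $\psi_\pm$, so it is an integer. Thus $\kappa^2$ is
rational, and therefore an integer. The resultant $r=\prod(\lambda-\mu)$
is an integer of the form $h_+\psi_++h_-\psi_-$ with $h_\pm\in\Z[t]$.
Since $\psi_-(A)\ee_a=\psi_-(A)\ee_b$,
\[
 r(\ee_a+\ee_b)=h_-(A)\psi_-(A)(\ee_a+\ee_b)=2h_-(A)\psi_-(A)\ee_b .
\]
So $r$ is even. As $r^2=\prod\kappa^2n_{\lambda\mu}^2$, the integer
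$\kappa^2$ is even.

The set $\Phi\subseteq\rho+\kappa\Z$ has integer sum, so
$\Phi\subseteq\Q(\kappa)$. If $\kappa$ is rational, it is an even integer,
and $\Phi$ consists of integers of one parity. Otherwise the conjugation
of $\Q(\kappa)$ permutes each of $\Phi^\pm$ and sends $\rho+j\kappa$ to
$\rho'-j\kappa$, where $\rho'$ is the conjugate of $\rho$. It reverses the
order of $\Phi$, so $\rho'=\min\Phi$. Since $\rho'\in\Phi^+$, we have
$(\rho+\rho')/2\in\rho+\kappa\Z$. This number is a rational algebraic
integer, so $\rho+\rho'$ is even.
\end{proof}

\begin{lemma}\label{lem:classes}
Suppose that $a,b$ admit PST in a connected bipartite graph and that
$\kappa^2=2$. Then $a,b$ lie in the same bipartition class, and $\Phi^+$
and $\Phi^-$ are symmetric about zero. One of these sets consists of even
multiples of $\sqrt2$, and the other of odd multiples.
\end{lemma}
\begin{proof}
Let $D$ be the diagonal matrix with entry $1$ on the class of $a$ and $-1$
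on the other class, so that $DAD=-A$. If $b$ lies in the other class, then
$Dw_+=w_-$ and $-\rho\in\Phi^-$. This makes $2\rho$ an odd multiple of
$\sqrt2$, so the algebraic integer $\rho^2$ is half an odd integer, which
is impossible. Hence $Dw_\pm=w_\pm$ and $\Phi^\pm=-\Phi^\pm$. For
$\lambda\in\Phi$ we now have $\lambda-(-\lambda)\in2\kappa\Z$. Thus
$\Phi\subseteq\sqrt2\,\Z$, and the last assertion follows from
\eqref{eq:phase}.
\end{proof}

\section{A commutator bound for the transfer time}\label{sec:bound}
Put $H=G-\{a,b\}$. Call a component of $H$ \textbf{shared} if it meets
both $N(a)$ and $N(b)$, and \textbf{private} otherwise. Let $k$ and $m$ be
the numbers of edges joining $\{a,b\}$ to shared and to private
components, respectively. If $a,b$ admit PST, their degrees agree, so
\begin{equation}\label{eq:count}
 k+m+2A_{ab}=2\deg(a),\qquad k\equiv m\pmod2 .
\end{equation}

The proof below uses the classical Frobenius-norm estimate for the
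Sylvester equation with separated spectra; see
\cite[Section~VII.2]{bhatia}. We derive the case needed in
\eqref{eq:sylvester}.

\begin{theorem}\label{thm:bound}
If $a,b$ admit PST in a connected graph, then
\[
 \kappa^2+\min\{\kappa^2,m\}\leq k+4A_{ab},
\]
and the inequality is strict when $m>0$.
\end{theorem}
\begin{proof}
\firststep{Step 1: decompose the neighbor vectors.}
Let $\gamma$ be the phase at time $\tau_0$, and let $V_\pm$ be the sum of
the eigenspaces of $A$ whose eigenvalues satisfy
$e^{-i\tau_0\lambda}=\pm\gamma$. These two spaces are orthogonal and
$A$-invariant, and $w_\pm\in V_\pm$.

Let $C$ be the adjacency matrix of $H$, with spectral decomposition
$C=\sum_\theta\theta F_\theta$. Vectors on $H$ are extended by zero to
$G$. Let $x,y$ be the characteristic vectors of the neighbors of $a,b$ in
$H$, and put $x_\pm=(x\pm y)/\sqrt2$. For every vector $v$ on $H$,
\begin{equation}\label{eq:action}
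 Aw_\pm=\pm A_{ab}w_\pm+x_\pm,\qquad
 Av=Cv+\langle x_+,v\rangle w_++\langle x_-,v\rangle w_- .
\end{equation}
The first identity gives $x_\pm\in V_\pm$. If $v\in V_\pm$, then
$\langle x_\mp,v\rangle=0$, and the second gives $Cv\in V_\pm$. Since
$F_\theta$ is a polynomial in $C$, the vector $x_\pm^\theta=F_\theta x_\pm$
lies in $V_\pm$. Writing $p_\theta=\|x_+^\theta\|^2$ and
$q_\theta=\|x_-^\theta\|^2$, we obtain
\begin{equation}\label{eq:action-theta}
 Ax_+^\theta=\theta x_+^\theta+p_\theta w_+,\qquad
 Ax_-^\theta=\theta x_-^\theta+q_\theta w_- .
\end{equation}

\step{Step 2: compute a commutator.}
For real parameters $s_\theta$, put
\[
 J=w_+w_-^T+\sum_\theta s_\theta\,x_+^\theta(x_-^\theta)^T .
\]
The columns of $J$ lie in $V_+$ and its rows lie in $V_-$. Hence
$E_\lambda JE_\mu=0$ unless $\lambda-\mu$ is an odd multiple of $\kappa$,
and the Frobenius norm satisfies
\begin{equation}\label{eq:sylvester}
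 \|AJ-JA\|_F^2=\sum_{\lambda,\mu}(\lambda-\mu)^2\|E_\lambda JE_\mu\|_F^2
 \geq\kappa^2\|J\|_F^2 .
\end{equation}
When we expand the commutator by \eqref{eq:action} and
\eqref{eq:action-theta}, the terms with a factor $\theta$ cancel, leaving
\[
 AJ-JA=2A_{ab}\,w_+w_-^T
 +\sum_\theta(1-s_\theta q_\theta)\,x_+^\theta w_-^T
 -\sum_\theta(1-s_\theta p_\theta)\,w_+(x_-^\theta)^T .
\]
The rank-one terms here are mutually orthogonal, as are those in $J$. So
\eqref{eq:sylvester} reads
\[
 4A_{ab}+\sum_\theta\bigl(p_\theta(1-s_\theta q_\theta)^2
   +q_\theta(1-s_\theta p_\theta)^2\bigr)
 \geq\kappa^2\Bigl(1+\sum_\theta s_\theta^2p_\theta q_\theta\Bigr).
\]
With $d_\theta=p_\theta+q_\theta$, this is
\begin{equation}\label{eq:master}
 \kappa^2\leq4A_{ab}+\sum_\theta h_\theta(s_\theta),\qquad
 h_\theta(s)=d_\theta-4p_\theta q_\theta s
   +p_\theta q_\theta(d_\theta-\kappa^2)s^2 .
\end{equation}

\step{Step 3: choose the parameters.}
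We have $d_\theta=\|F_\theta x\|^2+\|F_\theta y\|^2$. Write
$d_\theta=k_\theta+m_\theta$, where $k_\theta$ is the contribution of the
coordinates in shared components and $m_\theta$ that of the coordinates in
private components. Each $F_\theta$ acts separately on the components of
$H$, so $\sum_\theta k_\theta=k$ and $\sum_\theta m_\theta=m$. On a
private component one of $F_\theta x,F_\theta y$ vanishes. Therefore
$|p_\theta-q_\theta|=2|\langle F_\theta x,F_\theta y\rangle|\leq k_\theta$,
and
\begin{equation}\label{eq:pq}
 4p_\theta q_\theta\geq d_\theta^2-k_\theta^2=m_\theta(d_\theta+k_\theta).
\end{equation}
Discard the indices with $d_\theta=0$, which contribute nothing, and take
$s_\theta=2/d_\theta$. By \eqref{eq:pq},
\begin{align*}
 h_\theta(s_\theta)
 &=d_\theta-\frac{4p_\theta q_\theta(d_\theta+\kappa^2)}{d_\theta^2}
 \leq d_\theta-m_\theta\Bigl(1+\frac{k_\theta}{d_\theta}\Bigr)
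                      \Bigl(1+\frac{\kappa^2}{d_\theta}\Bigr)\\
 &\leq k_\theta-\frac{k_\theta m_\theta+m_\theta\kappa^2}{k_\theta+m_\theta}
 \leq k_\theta-\min\{\kappa^2,m_\theta\},
\end{align*}
because the last fraction is a weighted mean of $m_\theta$ and $\kappa^2$.
Since $\sum_\theta\min\{\kappa^2,m_\theta\}\geq\min\{\kappa^2,m\}$,
substitution in \eqref{eq:master} proves the inequality.

If $m>0$, then $p_\theta q_\theta>0$ for some $\theta$ by \eqref{eq:pq}.
For this index,
$h_\theta'(2/d_\theta)=-4p_\theta q_\theta\kappa^2/d_\theta<0$. Increasing
$s_\theta$ slightly lowers the right side of \eqref{eq:master}, so the
inequality is strict.
\end{proof}

\section{The position and neighbors of the transfer vertices}
\label{sec:geometry}
Until the proof of Theorem~\ref{thm:geometry} at the end of this section,
$G\not\cong C_4$ is a connected unicyclic graph in which $a,b$ admit PST.

\subsection{Endpoint degrees}
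\begin{proposition}\label{prop:degree}
Both $a$ and $b$ lie on the cycle of $G$. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $a,b$ are adjacent and $\kappa^2\ne2$, then $\deg(a)=\deg(b)=2$.
\item If $a,b$ are nonadjacent, then $\kappa^2=2$ and $\deg(a)=\deg(b)=2$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use \eqref{eq:count} and the fact that $\kappa^2$ is a positive even
integer.

\step{Case 1: $a,b$ are adjacent.}
If $ab$ were a bridge, then $k=0$, and $m\geq2$ because $G\not\cong P_2$.
Theorem~\ref{thm:bound} would give $\kappa^2+2<4$, which is false. So $ab$
lies on the cycle and $k=2$. If $m=0$, both degrees are two. Otherwise
$m\geq2$, and Theorem~\ref{thm:bound} gives $\kappa^2+2<6$, so
$\kappa^2=2$.

\step{Case 2: $a,b$ are nonadjacent.}
There are at most two $a$--$b$ paths in $G$, and each edge from $a$ to a
shared component is the first edge of one of them. The same holds at $b$,
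so $k\leq4$. If $m>0$, then $2+\min\{2,m\}<k$ forces $m=1$ and $k=4$,
contrary to \eqref{eq:count}. Hence $m=0$ and
$\kappa^2\leq k=2\deg(a)\leq4$.

Suppose that $\kappa^2=k$. Since $\langle w_\pm,Aw_\pm\rangle=0$,
\[
 \sum_{\lambda\in\Phi^+,\ \mu\in\Phi^-}
 \|E_\lambda w_+\|^2\|E_\mu w_-\|^2(\lambda-\mu)^2
 =\|Aw_+\|^2+\|Aw_-\|^2=2\deg(a)=\kappa^2 .
\]
The left side is a mean, with positive weights, of numbers that are at
least $\kappa^2$. So every $|\lambda-\mu|$ equals $\kappa$, and taking
$\lambda=\rho$ gives $\Phi^-=\{\rho-\kappa\}$. Now
$\langle w_-,Aw_-\rangle=0$ yields $\rho=\kappa\leq2$ and $Aw_-=0$. Thus
$G$ is a cycle containing false twins, so $G\cong C_4$, a contradiction.

It follows that $\kappa^2=2$ and $k=4$. Then $a$ has degree two, and each
of its edges begins an $a$--$b$ path. Hence $a$ lies on the cycle, and so
does $b$.
\end{proof}

\begin{remark}\label{rem:trees}
The same two cases give the theorem of \cite{trees}. For an adjacent
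transfer pair in a tree, $k=0$ forces $m=0$, so the tree is $P_2$. For a
nonadjacent pair, $k=2$ forces $m=0$ and $\kappa^2=k$. The equality
argument then gives $\rho=\sqrt2$, so the tree is $P_3$.
\end{remark}

\subsection{Odd cycles and adjacent vertices}
The next two lemmas follow \cite[Section~4.3]{song} and the proof of
\cite[Theorem~4.11]{song}.

\begin{lemma}\label{lem:bipartite}
The graph $G$ is bipartite.
\end{lemma}
\begin{proof}
We first show that $\lambda_{\min}\in\Phi$. Otherwise an eigenvector for
$\lambda_{\min}$ vanishes at $a$ and $b$. Let $z$ be its restriction,
extended by zero, to a component $K$ of the forest $G-\{a,b\}$ on which it
is nonzero. Then $z$ is an eigenvector of $K$ for $\lambda_{\min}$, so it
minimizes the Rayleigh quotients of both $K$ and $G$. Consequently $z$ has
no zero entry on $K$, and $Az=\lambda_{\min}z$. One of $a,b$, say $a$, has
a neighbor $r$ in $K$. This neighbor is unique, because the only cycle of
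$G$ passes through $b$. Thus $z_r=(Az)_a=0$, a contradiction.

By Lemma~\ref{lem:parity}, $\rho+\lambda_{\min}$ is now an even integer.
Let $y$ be the positive unit eigenvector for $\rho$, and let $uv$ be an
edge of the cycle. Obtain $y'$ from $y$ by changing signs on one
bipartition class of the tree $G-uv$. Then
\[
 -\rho\leq\lambda_{\min}\leq\langle y',Ay'\rangle
 \leq-\rho+4y_uy_v<-\rho+2,
\]
since $y_u^2+y_v^2<1$. Hence $\lambda_{\min}=-\rho$, and $G$ is bipartite.
\end{proof}

\begin{lemma}\label{lem:nonadjacent}
The vertices $a,b$ are nonadjacent.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:classes} and Proposition~\ref{prop:degree}, any transfer
pair in opposite bipartition classes of $G$ consists of adjacent vertices
of degree two. If $a,b$ are adjacent, we may therefore write
$N(a)=\{b,a'\}$ and $N(b)=\{a,b'\}$. Subtracting
$U(\tau_0)\ee_b=\gamma\ee_a$ from $U(\tau_0)A\ee_a=\gamma A\ee_b$ gives
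$U(\tau_0)\ee_{a'}=\gamma\ee_{b'}$. The vertices $a',b'$ lie in opposite
classes, so they too are adjacent and have degree two. This forces
$G\cong C_4$, a contradiction.
\end{proof}

\subsection{Common neighbors}
As in \cite[Section~4.2]{song}, a second moment shows that one of $w_\pm$
is close to $\ker A$. We pair its projection onto $\ker A$ with a preimage
of the other under $A$.

\begin{proposition}\label{prop:twins}
The vertices $a,b$ have two common neighbors.
\end{proposition}
\begin{proof}
We know that $G$ is bipartite, that $\kappa^2=2$, and that $a,b$ are
nonadjacent cycle vertices of degree two. By Lemma~\ref{lem:classes}, they
lie in the same class, and there is a sign $\varepsilon$ for which the
supports of
\[
 u_0=\ee_a+\varepsilon\ee_b,\qquad u_1=\ee_a-\varepsilon\ee_b
\]
consist of even and of odd multiples of $\sqrt2$, respectively. Put
\[
 \nu=|N(a)\cap N(b)|,\qquad z=E_0u_0,\qquad
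 f=\sum_{\lambda\ne0}\lambda^{-1}E_\lambda u_1,
\]
where $E_0$ is the orthogonal projector onto $\ker A$. Then $Az=0$ and
$Af=u_1$. The matrix $D$ in the proof of Lemma~\ref{lem:classes} commutes
with $E_0$ and fixes $u_0$, so $z$ vanishes outside the class of $a$.

\step{Step 1: bound the entries of $z$.}
From $4-2\varepsilon\nu=\|Au_1\|^2\geq2\|u_1\|^2=4$ we get
$\varepsilon\nu\leq0$. Every nonzero eigenvalue in the support of $u_0$
has square at least $8$, so
\[
 \|u_0-z\|^2\leq\frac{\|Au_0\|^2}{8}
 =\frac{4+2\varepsilon\nu}{8}\leq\frac12 .
\]
Since $z\perp u_1$, we have
$2z_a=\langle u_0+u_1,z\rangle=\|z\|^2=2-\|u_0-z\|^2\geq3/2$. Therefore
\begin{equation}\label{eq:small}
 |z_v|\leq\|u_0-z\|\leq\frac1{\sqrt2}<\frac34\leq z_a
 \qquad(v\ne a,b).
\end{equation}

\step{Step 2: sum by parts.}
Let $r\in N(a)\setminus N(b)$. Then $r$ lies on the cycle, and its other
neighbor $r'$ on the cycle is neither $a$ nor $b$. Let $K$ be the
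component of $G-\{a,r'\}$ containing $r$; it is the tree attached to the
cycle at $r$. It contains neither $a$ nor $b$, so $Az$ and $Af$ vanish on
$K$. In the following sum, the two terms from each edge inside $K$ cancel,
and only the edges $ra$ and $rr'$ remain:
\[
 0=\sum_{v\in V(K)}\bigl(f_v(Az)_v-z_v(Af)_v\bigr)
  =f_r(z_a+z_{r'})-z_r(f_a+f_{r'}).
\]
Here $z_r=0$, and $z_a+z_{r'}\ne0$ by \eqref{eq:small}. Thus $f_r=0$ for
every such $r$, and
\begin{equation}\label{eq:common}
 1=(Af)_a=\sum_{v\in N(a)\cap N(b)}f_v .
\end{equation}
In particular $\nu\geq1$, so $\varepsilon=-1$. The support of $u_1$ is
then $\Phi^+$, which contains $\rho>\sqrt2$. Hence
$\|f\|^2<\|u_1\|^2/2=1$, and the sum in \eqref{eq:common} cannot consist
of a single term. So $\nu=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geometry}]
In $C_4$, the entry of $U(t)$ is $-i\sin t\cos t$ for adjacent vertices
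and $-\sin^2t$ for opposite vertices. So PST occurs exactly between
opposite vertices at odd multiples of $\pi/2$, with phase $-1$. Now let
$G\not\cong C_4$.

(i) Lemma~\ref{lem:nonadjacent} and Propositions~\ref{prop:degree}
and~\ref{prop:twins} give $N(a)=N(b)=\{c,d\}$. The cycle $a,c,b,d,a$ is
the only cycle of $G$, so it has no chord, and $G-\{a,b\}$ consists of two
trees rooted at $c$ and $d$.

(ii) By (i), a second transfer pair could only be $\{c,d\}$, and these
vertices would have degree two. This would give $G\cong C_4$.

(iii) Proposition~\ref{prop:degree}(ii) gives $\tau_0=\pi/\sqrt2$. Since
$Aw_-=0$, we have $\Phi^-=\{0\}$, and \eqref{eq:phase} gives $\gamma=-1$
at every transfer time.
\end{proof}

\section{The criterion for the attached trees}\label{sec:criterion}
It remains to express $\Phi^+$ in terms of $T_c$ and $T_d$, as in
\cite[Section~5]{song}.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
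By Theorem~\ref{thm:geometry}, we may assume that $G=G(T_c,T_d)$ with
added vertices $a,b$. Then $\Phi^-=\{0\}$.

\step{Step 1: find the roots of $M$.}
For $t>\rho$, let $v=(tI-A)^{-1}w_+$. By symmetry, $v_a=v_b$. For
$i\in\{c,d\}$, Cramer's rule applied to the equations indexed by $T_i$
gives $v_i=2v_aQ_i/P_i$. The equation indexed by $a$ is
$tv_a-v_c-v_d=1/\sqrt2$. Hence
\[
 \sum_{\lambda\in\Phi^+}\frac{\|E_\lambda w_+\|^2}{t-\lambda}
 =\langle w_+,v\rangle=\sqrt2\,v_a
 =\frac1{t-2Q_c/P_c-2Q_d/P_d}=\frac{P_cP_d}{F}.
\]
Comparing reduced denominators gives
$M(t)=\prod_{\lambda\in\Phi^+}(t-\lambda)$. If $M=t^2-4$, then $\rho=2$,
so $G\cong C_4$. Conversely, for $C_4$ formula \eqref{eq:M} gives
$F=t^3-4t$ and $M=t^2-4$.

\step{Step 2: apply the phase condition.}
If (i) or (ii) holds, then \eqref{eq:phase} is satisfied with $\gamma=-1$
at time $\pi/2$ or $\pi/\sqrt2$, respectively, so PST occurs. Conversely,
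suppose that PST occurs and $G\not\cong C_4$. Then $\kappa^2=2$ by
Theorem~\ref{thm:geometry}. Since $\Phi^-=\{0\}$, Lemma~\ref{lem:classes}
gives $\Phi^+=\{\pm q\sqrt2:q\in S\}$ for a finite set $S$ of positive odd
integers. Finally, $\|Aw_+\|^2=4$ is a weighted mean of the numbers
$2q^2$ with $q\in S$. So $S$ contains $1$ and at least one larger element,
which is (ii).
\end{proof}

\begingroup\small
\begin{thebibliography}{99}
\bibitem{bhatia} R.~Bhatia, \emph{Matrix Analysis}, Graduate Texts in
Mathematics \textbf{169}, Springer, New York, 1997.
\bibitem{bose} S.~Bose, Quantum communication through an unmodulated spin
chain, \emph{Physical Review Letters} \textbf{91} (2003), 207901.
\bibitem{christandl} M.~Christandl, N.~Datta, A.~Ekert, and A.~J.~Landahl,
Perfect state transfer in quantum spin networks, \emph{Physical Review
Letters} \textbf{92} (2004), 187902.
\bibitem{bridges} G.~Coutinho, C.~Godsil, E.~Juliano, and
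C.~M.~van Bommel, Quantum walks do not like bridges, \emph{Linear Algebra
and its Applications} \textbf{652} (2022), 155--172.
\bibitem{trees} G.~Coutinho, E.~Juliano, and T.~J.~Spier, No perfect state
transfer in trees with more than 3 vertices, \emph{Journal of
Combinatorial Theory, Series B} \textbf{168} (2024), 68--85.
\bibitem{decorated} G.~Coutinho, E.~Juliano, and T.~J.~Spier, The spectrum
of symmetric decorated paths, \emph{Linear Algebra and its Applications}
\textbf{711} (2025), 17--39.
\bibitem{godsil} C.~Godsil, State transfer on graphs, \emph{Discrete
Mathematics} \textbf{312} (2012), 129--147.
\bibitem{when} C.~Godsil, When can perfect state transfer occur?,
\emph{Electronic Journal of Linear Algebra} \textbf{23} (2012), 877--890.
\bibitem{kly} M.~Kempton, G.~Lippner, and S.-T.~Yau, Perfect state
transfer on graphs with a potential, arXiv:1611.02093 (2016).
\bibitem{song} X.~Song, Perfect state transfer on unicyclic graphs,
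arXiv:2610.41572 (2026).
\end{thebibliography}
\endgroup
\end{document}
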